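\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\osc}{osc}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Complex structures and real forms of $C(K)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
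We show that the isomorphic classification of $C(K)$ spaces depends on
the scalar field. There are connected compact spaces $K$ and $L$ whose
spaces of complex continuous functions are at Banach--Mazur distance
$2$, while neither of the two real spaces embeds into the other. The
constant $2$ is the least possible. We also show that for every
cardinal $\kappa$ there is a real $C(K)$ space with exactly $\kappa$
complex structures up to isomorphism. This gives a positive answer to
Question~3 of [Cuellar Carrera, A Banach space with a countable
infinite number of complex structures, \emph{J.\ Funct.\
Anal.}~\textbf{267} (2014), 1462--1487]. Finally, we find a real Banach
space which is isomorphic to no $C(L)$ but whose complexification is a
complex $C(K)$ space. All the examples come from a ZFC construction of
spaces $C(K)$ with few operators in which the vector bundles over $K$
are prescribed.
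\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a compact Hausdorff space. We denote by $C(K)$ the real
Banach space of continuous functions $K\to\R$, by $C(K,\C)$ its complex
counterpart, and by $M(K)=C(K)^*$ the space of Radon measures on $K$.
Operators are bounded and linear, and $\N=\{1,2,\dots\}$.

We solve two problems about the passage between real and complex
scalars.

The first one is whether the complex space $C(K,\C)$ determines the real
space $C(K)$ up to isomorphism. An isomorphism of $C(K)$ onto $C(L)$ can
be complexified, and the question is whether this can be reversed. For
metrizable compacta it can, because the classification of Bessaga,
Pe\l czy\'nski and Miljutin (see \cite{BP} and \cite[Chapter~4]{AK}) is
the same over both fields. It can also be reversed when the
Banach--Mazur distance between $C(K,\C)$ and $C(L,\C)$ is less than $2$,
since then $K$ and $L$ are homeomorphic by the Amir--Cambern theorem
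\cite{Amir,Cambern}. H.~B.~Cohen \cite{Cohen} showed that at distance $2$
the compacta need not be homeomorphic. We prove that at distance $2$ the
real spaces need not even be isomorphic (Theorem~\ref{thm:covers}). To
our knowledge, no example was known at any distance.

The second problem concerns the following notion.

\begin{definition}
A \emph{complex structure} on a real Banach space $X$ is an operator $J$
on $X$ with $J^2=-\Id$. Letting $i$ act as $J$ gives, after renorming, a
complex Banach space $X^J$. The \emph{number of complex structures} of
$X$ is the number of complex isomorphism classes of the spaces $X^J$.
\end{definition}

This number is $0$ for James' space, by J.~Dieudonn\'e \cite{Dieudonne},
and $1$ for $\ell_2$. J.~Bourgain \cite{Bourgain} discovered that it can
exceed $1$, and there are spaces for which it is the continuum (see
\cite{Anisca}). V.~Ferenczi \cite{Ferenczi} obtained all finite values.
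W.~Cuellar Carrera obtained $\aleph_0$ and $\aleph_1$, and asked whether
every infinite cardinal occurs \cite[Question~3]{Cuellar}. Among $C(K)$
spaces, Ferenczi and E.~M.~Galego \cite{FG} gave examples with few
operators having no complex structure or exactly one. We know of no
earlier $C(K)$ space with two. We prove that every cardinal occurs, and
that it occurs for a $C(K)$ space (Theorem~\ref{thm:structures}).

Both solutions use spaces with few operators, in the following sense.

\begin{definition}
An operator on $C(K)$ is a \emph{weak multiplication} if it equals
$g\Id+S$ for some $g\in C(K)$ and some weakly compact $S$. We say that
$C(K)$ has \emph{few operators} if all its operators are of this form.
\end{definition}

Such spaces were first constructed by P.~Koszmider \cite{Koszmider} under
the continuum hypothesis and by G.~Plebanek \cite{Plebanek} in ZFC.
Koszmider, S.~Shelah and M.~\'Swi\c etek \cite{KSS} obtained arbitrarily
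large ones under the generalized continuum hypothesis, and
D.~G\l odkowski \cite{Glodkowski} prescribed the dimension of $K$ under
$\diamondsuit$. We need to prescribe the vector bundles over $K$. For
$\F=\R$ or $\C$, let $\Vect_\F(K)$ be the set of isomorphism classes of
$\F$-vector bundles over $K$ of finite, locally constant rank.

\begin{theorem}\label{thm:main}
Let $Q$ be the product of any family of nonempty compact metric spaces.
There are a perfect compact space $K$ and a continuous surjection
$p:K\to Q$ such that
\begin{enumerate}
\item[(a)] $C(K)$ has few operators;
\item[(b)] the pull-back map $p^*:\Vect_\F(Q)\to\Vect_\F(K)$ is bijective
for $\F=\R$ and for $\F=\C$.
\end{enumerate}
\end{theorem}

Over such a $K$, a vector bundle is determined by the isomorphism class
of its Banach space of sections. This is a Banach space version of
Swan's theorem \cite{Swan}, and it turns our problems into elementary
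topology. In Section~\ref{sec:covers} we solve the first problem, using
that the M\"obius bundle has trivial complexification. In
Section~\ref{sec:more} we solve the second one, and we show that being
isomorphic to a space of continuous functions does not pass from the
complexification to the real space. Section~\ref{sec:construction}
contains the proof of Theorem~\ref{thm:main}. No axiom beyond ZFC is
used.

All our spaces are nonseparable, so we say nothing about the separable
question \cite[Question~2]{Cuellar}. Moreover, bundles of constant rank
over a totally disconnected compact space are trivial, and we do not
know the answer to the first problem when $K$ and $L$ are both totally
disconnected.

\section{The first example: double covers}\label{sec:covers}

For a vector bundle $E$ over $K$, let $\Gamma(E)$ be the Banach space of
its continuous sections, with the supremum norm given by a Euclidean or
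Hermitian metric on $E$. The choice of metric does not affect its
isomorphism class. We identify a bundle morphism $E\to F$ with the
operator $\Gamma(E)\to\Gamma(F)$ that it induces.

Weakly compact operators defined on $c_0$ are compact. Hence a weakly
compact operator maps every bounded sequence of disjointly supported
sections, or functions, to a norm null sequence. We use this without
further mention.

\begin{lemma}\label{lem:symbol}
Let $K$ be a perfect compact space such that $C(K)$ has few operators,
and let $E,F$ be $\F$-vector bundles over $K$. Every $\F$-linear operator
$T:\Gamma(E)\to\Gamma(F)$ can be written in exactly one way as
$$
T=\sigma(T)+S,
$$
where $\sigma(T):E\to F$ is a morphism of $\F$-bundles and $S$ is weakly
compact. The map $\sigma$ is linear and respects composition. If $T$ is
an isomorphic embedding, then $\sigma(T)$ is injective on every fibre.
\end{lemma}

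\begin{proof}
Let first $\F=\R$. If $E$ and $F$ are trivial, then $T$ is a matrix of
operators on $C(K)$, so the decomposition exists. The general case
follows because every bundle over $K$ is a direct summand of a trivial
one.

Let $g:E\to F$ be a morphism and let $v\in E_x$ be a unit vector. Take a
section $s$ with $s(x)=v$. As $x$ is not isolated, there are pairwise
disjoint nonempty open sets $O_n$ such that
$$
\bigl|\|s(y)\|-1\bigr|<1/n,\qquad
\bigl|\|gs(y)\|-\|gv\|\bigr|<1/n\qquad(y\in O_n).
$$
Put $s_n=u_ns$, where $u_n\in C(K)$ has norm one and vanishes outside
$O_n$. Then $\|s_n\|\to1$ and $\|(g+S)s_n\|\to\|gv\|$ for every weakly
compact $S$. Thus $g+S=0$ forces $g=0$, and if $g+S$ is bounded below
then $gv\neq0$. This proves uniqueness and the last assertion. Linearity
and multiplicativity follow from uniqueness, since weakly compact
operators form an ideal.

If $\F=\C$, apply the above to the underlying real bundles. Since $T$
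commutes with multiplication by $i$, so does $\sigma(T)$.
\end{proof}

\begin{corollary}\label{cor:swan}
Let $K$ be as above, and let $E,F$ be $\F$-vector bundles over $K$ of the
same constant rank. Then $\Gamma(E)$ embeds $\F$-linearly and
isomorphically into $\Gamma(F)$ if and only if $E$ and $F$ are
isomorphic.
\end{corollary}

We can now solve the first problem, with as many compacta as we wish.

\begin{theorem}\label{thm:covers}
For every cardinal $\kappa\geq2$ there are connected compact spaces
$L_\alpha$, $\alpha<\kappa$, such that for all $\alpha\neq\beta$:
\begin{enumerate}
\item[(a)] the complex spaces $C(L_\alpha,\C)$ and $C(L_\beta,\C)$ are
isomorphic, and their Banach--Mazur distance is exactly $2$;
\item[(b)] the real space $C(L_\alpha)$ is not isomorphic to any subspace
of $C(L_\beta)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\T\subset\C$ be the unit circle and apply Theorem~\ref{thm:main} to
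$Q=\T^\kappa$. Write $p=(p_\alpha)_{\alpha<\kappa}$ and consider the
double covers
$$
L_\alpha=\{(x,w)\in K\times\T\ :\ w^2=p_\alpha(x)\}.
$$
Splitting $f\in C(L_\alpha,\C)$ into its even and odd parts in $w$, we
write it in a unique way as
$$
f(x,w)=a(x)+b(x)w,\qquad a,b\in C(K,\C),
$$
and all pairs $(a,b)$ occur. Put
$N(a,b)=\sup_K(|a|^2+|b|^2)^{1/2}$. The parallelogram law gives
$$
N(a,b)\leq\|f\|\leq\sqrt2\,N(a,b).
$$
Since $N$ does not depend on $\alpha$, the distance in (a) is at most
$2$.

The function $f$ is real valued exactly when $a$ is real valued and
$b^2p_\alpha\geq0$. Consider the real line bundle
$$
M_\alpha=\{(z,b)\in Q\times\C\ :\ b^2z_\alpha\in[0,\infty)\}
$$
over $Q$, and let $\underline{\R}$ be the trivial line bundle. We have
shown that $C(L_\alpha)$ is isomorphic to
$\Gamma\bigl(p^*(\underline{\R}\oplus M_\alpha)\bigr)$. On the circle in
$Q$ where all coordinates other than $z_\alpha$ equal $1$, the bundle
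$M_\alpha$ is the M\"obius bundle and $M_\beta$ is trivial. So
$\underline{\R}\oplus M_\beta$ is orientable on that circle and
$\underline{\R}\oplus M_\alpha$ is not. These two bundles are therefore
not isomorphic, and neither are their pull-backs to $K$. Now (b) follows
from Corollary~\ref{cor:swan}. In particular $L_\alpha$ and $L_\beta$ are
not homeomorphic, so the distance in (a) is at least $2$ by
\cite{Cambern}.

Every bundle over $K$ is pulled back from the connected space $Q$ and so
has constant rank. Hence $K$ is connected. If $L_\alpha$ were
disconnected, the cover would have a continuous section
$x\mapsto(x,w(x))$. Then $\overline w$ would be a nowhere vanishing
section of the nontrivial line bundle $p^*M_\alpha$, which is
impossible.
\end{proof}

\section{More examples: complex structures and real forms}\label{sec:more}

We begin by describing the complex structures on the powers of a space
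with few operators. The perturbation argument in the proof is due to
Ferenczi and Galego \cite[Lemma~2]{FG}.

\begin{prop}\label{prop:count}
Let $p:K\to Q$ be as in Theorem~\ref{thm:main} and let $d\in\N$. The
number of complex structures of $C(K)^d$ equals the number of elements
of $\Vect_\C(Q)$ whose underlying real bundle is trivial of rank $d$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:main}(b), used for both fields, we may count bundles
over $K$ instead of $Q$. Let $X=C(K)^d$. If $E$ is a complex bundle over
$K$ whose underlying real bundle is trivial of rank $d$, then
$\Gamma(E)$ is isomorphic to some $X^J$. Nonisomorphic bundles give
nonisomorphic complex spaces by Corollary~\ref{cor:swan}.

Conversely, let $J$ be a complex structure on $X$ and put $j=\sigma(J)$.
Then $j^2=-\Id$, so $j$ makes $K\times\R^d$ into a complex bundle $E$
with $\Gamma(E)=X^j$. We have $(J+j)J=j(J+j)$, so $J+j:X^J\to X^j$ is
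complex linear. It differs from the isomorphism $2J$ by a weakly compact
operator, and weakly compact operators on spaces of continuous functions
are strictly singular (see \cite[\S5.5]{AK}). Hence $J+j$ is Fredholm of
index zero, over $\R$ and therefore over $\C$. A complex linear finite
rank perturbation of it is an isomorphism of $X^J$ onto $\Gamma(E)$.
\end{proof}

\begin{theorem}\label{thm:structures}
For every cardinal $\kappa$, finite or infinite, there is an infinite
compact space $L$ such that $C(L)$ has exactly $\kappa$ complex
structures.
\end{theorem}

\begin{proof}
We take $L=K\times\{1,\dots,d\}$ and apply
Proposition~\ref{prop:count}. For $\kappa=0$ let $d=1$ and let $Q$ be a
point. In the other cases let $d=4$. We use standard facts on
characteristic classes \cite{MS}.

Let $\kappa=n\in\N$. Let $Q$ be obtained by attaching a disc to a circle
along a map of degree $2n$, so that $H^2(Q;\Z)=\Z/2n\Z$. Since $Q$ is a
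two-dimensional complex, $c_1$ is a bijection from the isomorphism
classes of complex bundles of rank $2$ onto $H^2(Q;\Z)$. For the same
reason, an orientable real bundle of rank $4$ is trivial if and only if
its class $w_2$ vanishes. For a complex bundle, $w_2$ is the reduction
of $c_1$ modulo $2$. The kernel of this reduction is $2H^2(Q;\Z)$, which
has $n$ elements.

Let $\kappa$ be infinite and $Q=(S^2)^\kappa$. By
Fact~\ref{fact:limits} below, every bundle over $Q$ is pulled back from
a finite subproduct. A compact metric space carries only countably many
bundles up to isomorphism, so $|\Vect_\C(Q)|\leq\kappa$. Regard the
tangent bundle $TS^2$ as a complex line bundle, and let $E_\alpha$ be
the pull-back of $TS^2\oplus\underline{\C}$ under the $\alpha$-th
projection. Its underlying real bundle is trivial, since
$TS^2\oplus\underline{\R}$ is trivial. The first Chern number of
$E_\alpha$ is $2$ on the $\alpha$-th sphere and $0$ on the others. So
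the bundles $E_\alpha$, $\alpha<\kappa$, are pairwise nonisomorphic.
\end{proof}

\begin{remark}
Conjugation changes the sign of $c_1$. Hence $\Gamma(p^*E_\alpha)$ is not
isomorphic to its complex conjugate, although as a real space it is
isomorphic to $C(L)$.
\end{remark}

A \emph{real form} of a complex Banach space $Y$ is a real Banach space
whose complexification is isomorphic to $Y$. By
Theorem~\ref{thm:covers}, a space $C(K,\C)$ may have many real forms
which are spaces of continuous functions. We show next that it may have
others too.

Plebanek and A.~Salguero-Alarc\'on \cite{PS} constructed the first
complemented subspace of a $C(K)$ space which is isomorphic to no
$C(L)$. It is pointed out in \cite[\S5]{HMST} that the corresponding
question for Banach lattices is unresolved for the complexification of
their space. In our example the complexification is as regular as
possible. The use of the homomorphism $H$ in the proof follows
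I.~Schlackow \cite{Schlackow} and G\l odkowski \cite[\S4]{Glodkowski}.

\begin{theorem}\label{thm:form}
There is a compact space $K$ such that $C(K,\C)$ has a real form which is
not isomorphic to $C(L)$ for any compact space $L$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:main} to $Q=\T$. Let $M$ be the pull-back of the
M\"obius bundle, so that $M$ is nontrivial, and let
$$
X=\Gamma(M)=\{b\in C(K,\C)\ :\ b^2p\geq0\}.
$$
Then $C(K,\C)=X\oplus iX$, so $X$ is a real form of $C(K,\C)$. The
endomorphisms of $M$ are the multiplications by elements of $C(K)$. Thus
$\sigma$ is a homomorphism from the algebra of operators on $X$ onto
$C(K)$, and its kernel consists of the weakly compact operators.

Suppose that $\Phi:C(L)\to X$ is an isomorphism. For $f\in C(L)$ let
$m_f$ be the operator of multiplication by $f$. The formula
$H(f)=\sigma(\Phi m_f\Phi^{-1})$ defines a unital homomorphism
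$H:C(L)\to C(K)$, so $H(f)=f\circ\varphi$ for a continuous map
$\varphi:K\to L$. By Lemma~\ref{lem:symbol} applied to $H\Phi^{-1}$, we
have $H=g\Phi+S$, where $g:M\to\underline{\R}$ is a morphism and $S$ is
weakly compact. As $M$ is nontrivial, $g$ vanishes on some fibre. So
there is a nonempty open $V\subset K$ with $\|g_x\|\,\|\Phi\|\leq1/2$
for $x\in V$.

If $\varphi(V)$ were infinite, there would be points $x_n\in V$ and
disjointly supported norm one functions $f_n\in C(L)$ with
$f_n(\varphi(x_n))=1$. This would give
$1=H(f_n)(x_n)\leq1/2+\|Sf_n\|$, whereas $\|Sf_n\|\to0$. So
$\varphi(V)$ is finite, and after shrinking $V$ we may assume that
$\varphi(V)=\{y\}$.

Take a nonzero $u\in C(K)$ vanishing outside $V$ and put
$R=\Phi^{-1}u\Phi$. Then $R$ is not weakly compact. On the other hand
$\sigma(\Phi m_fR\Phi^{-1})=f(y)u$, so $m_fR$ is weakly compact whenever
$f(y)=0$. By the theorems of Krein and Gantmacher, the set
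$\{R^*\delta_z:z\in L\}$ is not relatively weakly compact. Choose
distinct $z_n\in L$ such that $(R^*\delta_{z_n})$ has no weakly
convergent subsequence. Given an open neighbourhood $O$ of $y$, take $f$
with $f(y)=0$ and $f=1$ outside $O$. For $z\notin O$ we have
$R^*\delta_z=(m_fR)^*\delta_z$, so only finitely many $z_n$ lie outside
$O$. Thus $z_n\to y$.

It follows that $C(L)$, and hence $X$, contains a complemented copy of
$c_0$. So there are two operators on $X$ whose commutator is not weakly
compact. This contradicts the commutativity of $C(K)$.
\end{proof}

\section{The construction}\label{sec:construction}

This section is devoted to the proof of Theorem~\ref{thm:main}. As in
\cite{Koszmider,Plebanek}, we rule out an operator by providing a
function whose image would separate two sequences of points that cannot
be separated. Ladders on stationary sets are a standard source of
rigidity in the work of Shelah, and they were applied to $C(K)$ spaces
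in \cite{KSS}, together with a diamond principle. Here no prediction
principle is needed, because of the summability condition (K1) below.
The vector bundles are kept under control because each new group of
coordinates ranges over a convex set.

Vector bundles are homotopy invariant. So, replacing $Q$ by
$Q\times[0,1]$, we may assume that one factor of $Q$ is $[0,1]$. We fix
the following objects.

\begin{itemize}
\item A base point in each factor of $Q$.
\item An infinite cardinal $\theta=\theta^{\aleph_0}$, at least as large
as the number of factors of $Q$, and $\lambda=\theta^+$. Note that
$\lambda^{\aleph_0}=\lambda$.
\item Pairwise disjoint stationary sets $S_\tau\subset\lambda$,
$\tau<\lambda$, where $S_\tau$ consists of ordinals of cofinality
$\omega$ greater than $\tau$ (see \cite[Chapter~8]{Jech}).
\item For each $\xi\in\bigcup_\tau S_\tau$, a sequence of ordinals
$\xi_1<\xi_2<\cdots$ with supremum $\xi$.
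\item A sequence $(v_n)$ of vectors from the unit vector basis $(e_l)$ of
$\ell_1$, in which each $e_l$ appears infinitely often.
\end{itemize}

Let $B$ be the closed unit ball of real $\ell_1$ with the topology of
coordinatewise convergence. For $\beta\leq\lambda$ put
$$
P_\beta=Q\times\prod_{\tau<\beta}
\bigl([0,1]^{\lambda\times\N}\times B^{S_\tau}\bigr),
\qquad P=P_\lambda.
$$
The \emph{coordinates} of $P$ are those of $Q$ and, for each $\tau$, the
maps
$$
r^\tau_{\gamma,n}:P\to[0,1]\quad(\gamma<\lambda,\ n\in\N),\qquad
t_\xi:P\to B\quad(\xi\in S_\tau).
$$
These last maps form the \emph{block} $\tau$. Every continuous real
function on $P$, or on a closed subset of $P$, depends on only countably
many coordinates.

Call a sequence $(u_n,f_n)_{n\in\N}$ of pairs in $C(P)$
\emph{admissible} if $0\leq u_n\leq1$, $|f_n|\leq1$, and $u_nu_m=0$ for
$n\neq m$. There are $\lambda$ pairs consisting of an admissible
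sequence and a countable set of coordinates on which all its terms
depend. We list all of them, with repetitions, as
$$
\bigl((u^\tau_n,f^\tau_n)_{n\in\N},\,C_\tau\bigr)\qquad(\tau<\lambda),
$$
in such a way that $C_\tau$ consists of coordinates of $P_\tau$. To do
this, list each pair cofinally often, and replace the entries that come
too early by the zero sequence and the empty set.

\begin{definition}
Let $K$ be the set of points of $P$ at which
\begin{align}
\sum_{\gamma<\lambda}r^\tau_{\gamma,n}&\leq n,\tag{K1}\\
\bigl\|t_\xi-f^\tau_nv_n\bigr\|_1&\leq
2\bigl(1-u^\tau_n(1-r^\tau_{\xi_n,n})\bigr)\tag{K2}
\end{align}
for all $\tau<\lambda$, $\xi\in S_\tau$ and $n\in\N$. Let
$\pi_\beta:K\to P_\beta$ be the projection, $K_\beta=\pi_\beta(K)$ and
$p=\pi_0$.
\end{definition}

The left-hand sides are lower semicontinuous, so $K$ is compact. Define
maps from $P$ to $B$ by
$$
h_\tau=\sum_{n\in\N}u^\tau_nf^\tau_nv_n,\qquad
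h^m_\tau=\sum_{n<m}u^\tau_nf^\tau_nv_n\quad(m\in\N).
$$
They depend only on $C_\tau$, and $h^m_\tau$ is continuous.

\begin{remark}\label{rem:free}
For given $\xi\in S_\tau$ and $n$, inequality (K2) holds at $x\in P$ in
each of the following cases: $u^\tau_n(x)=0$; $r^\tau_{\xi_n,n}(x)=1$;
$t_\xi(x)=h_\tau(x)$; $t_\xi(x)=h^m_\tau(x)$ for some $m>n$.
\end{remark}

We say that $x\in P$ is \emph{standard} at a coordinate of $Q$ if it
takes the base point there. It is standard at $r^\tau_{\gamma,n}$ if
$r^\tau_{\gamma,n}(x)=0$, and at $t_\xi$, $\xi\in S_\tau$, if
$t_\xi(x)=h_\tau(x)$. By recursion on the blocks, any assignment of
values to a set of coordinates extends to a unique point of $P$ which is
standard at all the other coordinates.

\begin{lemma}\label{lem:open}
For $\beta<\lambda$, the set $K_\beta$ consists of the points of
$P_\beta$ which satisfy \textup{(K1)} and \textup{(K2)} for all
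$\tau<\beta$. The map $\pi_\beta:K\to K_\beta$ is open and has
uncountable fibres. In particular, $K_0=Q$ and $K$ is perfect.
\end{lemma}

\begin{proof}
Take a point of $P_\beta$ satisfying those conditions, give
$r^\beta_{0,1}$ any value in $[0,1]$, and extend in the standard way. By
Remark~\ref{rem:free} the result lies in $K$. This identifies $K_\beta$
and shows that the fibres are uncountable. Every nonempty open subset of
$K$ contains a fibre of some $\pi_\beta$, so $K$ is perfect.

For openness it suffices, by transfinite induction, to treat the
projection $K_{\tau+1}\to K_\tau$. Let $(x,r,t)\in K_{\tau+1}$, where
$x\in K_\tau$. A basic neighbourhood of this point restricts, in the
block $\tau$, only coordinates $t_\xi$ with $\xi$ in a finite set $G$
and coordinates $r^\tau_{\gamma,n}$ with $n<m$. We may assume
$m\geq|G|$.

We lift any $x'\in K_\tau$ to a point $(x',r',t')$ as follows. For
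$n<m$ put $r'_{\gamma,n}=r_{\gamma,n}$. For $n\geq m$ put
$r'_{\gamma,n}=1$ if $\gamma\in\{\xi_n:\xi\in G\}$, and
$r'_{\gamma,n}=0$ otherwise. For $\xi\notin G$ put $t'_\xi=h_\tau(x')$.
Now let $\xi\in G$. If $u^\tau_n(x')=0$ for all $n<m$, put
$t'_\xi=t_\xi$. Otherwise there is exactly one $n<m$ with
$u^\tau_n(x')>0$, and we let $t'_\xi$ be the first point of the segment
from $t_\xi$ to $f^\tau_n(x')v_n$ which satisfies (K2) for this $n$.
Then $(x',r',t')\in K_{\tau+1}$ by Remark~\ref{rem:free}, and for
$\xi\in G$ we have
$$
\|t'_\xi-t_\xi\|_1\leq\sum_{n<m}
\Bigl(\|t_\xi-f^\tau_n(x')v_n\|_1
-2\bigl(1-u^\tau_n(x')(1-r_{\xi_n,n})\bigr)\Bigr)^+ .
$$
The right-hand side is continuous in $x'$ and vanishes at $x$. So the
lift lies in the given neighbourhood when $x'$ is close to $x$.
\end{proof}

For part (b) of the theorem we need a well known continuity property.

\begin{fact}\label{fact:limits}
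{\slshape If $Y$ is the limit of an inverse system of compact spaces
$Y_i$, then $\Vect_\F(Y)$ is the direct limit of the sets
$\Vect_\F(Y_i)$.}
\end{fact}

\begin{proof}
Bundles are described by continuous maps into the set of orthogonal
projections in some matrix algebra $M_N(\F)$, and isomorphisms by
continuous maps into the set of partial isometries. Both sets are
neighbourhood retracts in $M_N(\F)$. By the Stone--Weierstrass theorem
and compactness, a map from $Y$ into either set is a uniform limit of
maps obtained by composing a projection $Y\to Y_i$ with a map from $Y_i$
into that set. Two projection valued maps on $Y_i$ which are at distance
less than $1$ on $Y$ are so on some later $Y_j$. It remains to recall
that projection valued maps at distance less than $1$ define isomorphic
bundles.
\end{proof}

\begin{prop}\label{prop:bundles}
The map $p^*:\Vect_\F(Q)\to\Vect_\F(K)$ is bijective.
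\end{prop}

\begin{proof}
Let first $Y$ be compact, and let $Z\subset Y\times[-1,1]$ be a closed
set whose sections $Z_y$ are nonempty intervals. Consider all the bands
$$
\{(y,s)\ :\ a(y)\leq s\leq b(y)\},\qquad a,b\in C(Y,[-1,1]),
$$
which contain $Z$. They form a downward directed family. Their
intersection is $Z$, because $\min Z_y$ is lower semicontinuous and
$\max Z_y$ is upper semicontinuous in $y$. The projection of each band
onto $Y$ is a homotopy equivalence. By Fact~\ref{fact:limits}, the map
$\Vect_\F(Y)\to\Vect_\F(Z)$ is bijective.

Now split each $t_\xi$ into its real components, and well order all the
real coordinates of the blocks so that earlier blocks come first. Let
$Y_\alpha$ be the projection of $K$ onto $Q$ and the first $\alpha$ of
them. For fixed $x\in K_\tau$, conditions (K1) and (K2) define a convex
subset of the block $\tau$. Hence the sections of $Y_{\alpha+1}$ over
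$Y_\alpha$ are nonempty intervals. At a limit ordinal, $Y_\alpha$ is the
inverse limit of the preceding spaces. The result follows by transfinite
induction from the first paragraph and Fact~\ref{fact:limits}.
\end{proof}

We turn to the operators. A set $C$ of coordinates is \emph{saturated}
if it has the following two properties: $C_\tau\subset C$ whenever $C$
meets the block $\tau$; and $r^\tau_{\xi_n,n}\in C$ for all $n$ whenever
$\xi\in S_\tau$ and $t_\xi\in C$. Every countable set of coordinates is
contained in a countable saturated one. If $C$ is saturated and
$x\in K$, then the point which agrees with $x$ on $C$ and is standard
elsewhere belongs to $K$, by Remark~\ref{rem:free}.

Give \emph{height} $0$ to the coordinates of $Q$, height
$\max\{\tau,\gamma\}$ to $r^\tau_{\gamma,n}$, and height $\xi$ to
$t_\xi$. For $0<\alpha<\lambda$ let $I_\alpha$ be the set of coordinates
of height less than $\alpha$. It is saturated as soon as
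$C_\tau\subset I_\alpha$ for all $\tau<\alpha$. Let $D_\alpha$ be the set
of points of $K$ which are standard outside some countable subset of
$I_\alpha$. Such a point is determined by its values on that subset, so
$$
|D_\alpha|\leq\theta^{\aleph_0}=\theta<\lambda.
$$

The next lemma supplies the sequences which a given function cannot
separate. For a bounded real sequence we write
$\osc_k a_k=\limsup_k a_k-\liminf_k a_k$.

\begin{lemma}\label{lem:sequence}
Let $C$ be a countable saturated set. Let $A\subset\lambda$ contain every
$\tau$ whose block meets $C$, and suppose that $C_\tau\subset C$ for all
$\tau\in A$. Let $(x_k)$ be a sequence in $K$ which converges at each
coordinate of $C$ and such that $(h_\tau(x_k))_k$ converges in $B$ for
each $\tau\in A$. Finally, let $\xi\in\bigcup_{\tau\in A}S_\tau$ be such
that $I_\xi$ is saturated and $C\subset I_{\alpha_0}$ for some
$\alpha_0<\xi$.

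Then for every $a\in C(P)$ and $\eps>0$ there are $\alpha<\xi$ and points
$y_k\in K$ and $z_k\in D_\alpha$ such that
$$
y_k=x_k\ \text{on }C,\qquad y_k=z_k\ \text{on }I_\xi,\qquad
\osc_k a(y_k)<\eps.
$$
\end{lemma}

\begin{proof}
By a \emph{scheme} we mean a choice, for each $\tau\notin A$, of a finite
set $G_\tau\subset S_\tau$ and a positive integer
$m_\tau\geq|G_\tau|$, such that all but finitely many $G_\tau$ are empty
and
\begin{equation}\label{eq:above}
\zeta_n\geq\xi\quad\text{whenever }\zeta\in G_\tau,\ \zeta>\xi
\text{ and }n\geq m_\tau.
\end{equation}
A scheme determines points $y_k\in P$ by recursion on the blocks. We let
$y_k$ agree with $x_k$ on $C$. For $\tau\notin A$ and $\zeta\in G_\tau$
we put
\begin{equation}\label{eq:scheme}
t_\zeta(y_k)=h^{m_\tau}_\tau(y_k),\qquad
r^\tau_{\zeta_n,n}(y_k)=1\quad(n\geq m_\tau).
\end{equation}
At all other coordinates $y_k$ is standard.

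Condition (K1) holds for $\tau\in A$ because it holds at $x_k$. It holds
for $\tau\notin A$ because that block misses $C$ and
$|G_\tau|\leq m_\tau$. Condition (K2) holds for $t_\zeta\in C$ because
$C$ is saturated, and for the other $t_\zeta$ by Remark~\ref{rem:free}.
So $y_k\in K$.

Let $z_k\in K$ agree with $y_k$ on $I_\xi$ and be standard elsewhere. The
sets $S_\tau$ are disjoint, so $\xi$ belongs to no $G_\tau$. The
coordinates in \eqref{eq:scheme} have height at most $\zeta$ if
$\zeta<\xi$, and height at least $\xi$ if $\zeta>\xi$, by
\eqref{eq:above}. As only finitely many $\zeta$ are involved, the
coordinates of $I_\xi$ at which $y_k$ is not standard form a countable
subset of $I_\alpha$, for some $\alpha<\xi$ independent of $k$. Since
$h_\tau(z_k)=h_\tau(y_k)$ for $\tau<\xi$, we get $z_k\in D_\alpha$.

It remains to choose the scheme. We prove by induction on
$\beta\leq\lambda$ that for all $a\in C(P_\beta)$ and $\eps>0$ some
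scheme gives $\osc_k a(y_k)<\eps$. Note that $\pi_\beta(y_k)$ depends
only on the part of the scheme below $\beta$. For $\beta=0$, the
sequence $(p(y_k))$ converges. For limit $\beta$, approximate $a$
uniformly by a function of finitely many coordinates.

Let $\beta=\tau+1$. We may again assume that $a$ depends on finitely many
coordinates. Suppose that $\tau\in A$. Each coordinate of $y_k$ in the
block $\tau$ is either a coordinate of $x_k$ in $C$, or $0$, or
$h_\tau(y_k)=h_\tau(x_k)$. So this block of $y_k$ converges to a point
$b$ which does not depend on the scheme. The function
$a'=a(\cdot,b)\in C(P_\tau)$ satisfies $a(y_k)-a'(y_k)\to0$, and we apply
the inductive hypothesis to $a'$.

Suppose that $\tau\notin A$. Let $G_\tau$ consist of those
$\zeta\in S_\tau$ for which $t_\zeta$ is among the finitely many
coordinates used by $a$. Take $m_\tau\geq|G_\tau|$ so large that
\eqref{eq:above} holds. Each coordinate of the block $\tau$ used by $a$
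then takes at $y_k$ either a constant value or the value
$h^{m_\tau}_\tau(y_k)$. As $h^{m_\tau}_\tau$ is continuous, substitution
gives $a'\in C(P_\tau)$ with $a(y_k)=a'(y_k)$, whatever the scheme is
below $\tau$. We apply the inductive hypothesis to $a'$.
\end{proof}

We also need a disjointification lemma of a familiar kind.

\begin{lemma}\label{lem:disjoint}
Let $(\mu_n)$ be a bounded sequence in $M(K)$, and let $x_n\in K$ be
distinct points with $\mu_n(\{x_n\})=0$. Suppose that
$\phi_n\in C(K,[0,1])$ tend to $0$ pointwise and that
$0<c<\liminf_n\int\phi_n\,d|\mu_n|$. Then, after passing to a
subsequence, there is an admissible sequence $(u_n,f_n)$ such that
$$
|f_n|\leq u_n\ \text{on }K,\qquad u_n(x_n)=1,\qquad f_n(x_n)=0,\qquad
\mu_n(f_n)>c.
$$
\end{lemma}

\begin{proof}
Choose $\eps\in(0,1)$ so small that the closed sets
$H_n=\{\phi_n\geq\eps\}\cup\{x_n\}$ satisfy $|\mu_n|(H_n)>c+\eps$ for
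large $n$. Let $\nu$ be a weak$^*$ cluster point of the measures
$\nu_n=|\mu_n|+\delta_{x_n}$. Then $\nu(H_n)\to0$.

We choose indices $n$ and open sets $U_n$ recursively. Let $F$ be the
union of the closures of the sets chosen so far, and assume that
$\nu(F)<\eps$. As $F$ is closed, $\nu_n(F)<\eps$ for infinitely many
$n$. Pick such an $n$, larger than the previous indices, with
$|\mu_n|(H_n)>c+\eps$ and $\nu(F)+\nu(H_n)<\eps$. Then $x_n\notin F$,
and there is a compact $H\subset H_n\setminus F$ with $x_n\in H$ and
$|\mu_n|(H)>c$. By regularity there is an open $U_n\supset H$ with
$\overline{U_n}\cap F=\varnothing$ and $\nu(F\cup\overline{U_n})<\eps$.

Along the resulting subsequence the sets $U_n$ are disjoint and
$|\mu_n|(U_n\setminus\{x_n\})>c$. Take $f_n\in C(K,[-1,1])$ with compact
support in $U_n\setminus\{x_n\}$ and $\mu_n(f_n)>c$. Take
$u_n\in C(K,[0,1])$ vanishing outside $U_n$ and equal to $1$ at $x_n$
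and on the support of $f_n$. Extend these functions to $P$, keeping the
same bounds. Finally replace $u_n$ by
$\bigl(u_n-\sum_{m\neq n}2^{n-m}u_m\bigr)^+$. This changes nothing on
$K$ and makes the functions $u_n$ disjoint on $P$.
\end{proof}

Fix an operator $T$ on $C(K)$. As in \cite{Koszmider}, we split off its
diagonal part by putting
$$
g_0(x)=(T^*\delta_x)(\{x\}),\qquad
\mu_x=T^*\delta_x-g_0(x)\delta_x\qquad(x\in K).
$$
Thus $\mu_x(\{x\})=0$, and $Tf(x)=\mu_x(f)$ whenever $f(x)=0$. The
following is the main step.

\begin{prop}\label{prop:compact}
The set $\{\mu_x:x\in K\}$ is relatively weakly compact in $M(K)$.
\end{prop}

\begin{proof}
Let $\rho\leq\|T\|$ be the supremum of the numbers
$$
\limsup_n\ \sup_{x\in K}\int\phi_n\,d|\mu_x|
$$
over all sequences $(\phi_n)$ in $C(K,[0,1])$ which tend to $0$
pointwise. If $\rho=0$, then $\sup_x|\mu_x|(O_n)\to0$ for every sequence
of disjoint open sets $O_n$, and the conclusion is the
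Dieudonn\'e--Grothendieck theorem \cite[Chapter~VII]{Diestel}. So
suppose that $\rho=10\eta>0$.

\smallskip
\emph{Step 1: choice of a block.} There are $\phi_n$ as above and points
$x_n$ with $\liminf_n\int\phi_n\,d|\mu_{x_n}|>9\eta$. By dominated
convergence no point occurs infinitely often, so we may assume that the
$x_n$ are distinct. Lemma~\ref{lem:disjoint} gives, along a subsequence,
an admissible sequence with
\begin{equation}\label{eq:bad}
|f_n|\leq u_n\ \text{on }K,\quad u_n(x_n)=1,\quad f_n(x_n)=0,\quad
Tf_n(x_n)>9\eta.
\end{equation}
Let $C$ be a countable saturated set on which all the functions $u_n$,
$f_n$ and $Tf_n$ depend. Let $A_0$ be the countable set of those $\tau$
whose block meets $C$. Passing to a further subsequence and renumbering,
we may assume that $(x_n)$ converges at each coordinate of $C$ and that
$(h_\tau(x_n))_n$ converges for each $\tau\in A_0$.

The renumbered sequence $(u_n,f_n)$ together with $C$ appears in our
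list, say at the index $\tau_0$. By \eqref{eq:bad} we have
$h_{\tau_0}(x_n)=0$ for all $n$. So $C$, $A=A_0\cup\{\tau_0\}$ and
$(x_n)$ are as in Lemma~\ref{lem:sequence}. Write
$r_{\gamma,n}=r^{\tau_0}_{\gamma,n}$.

\smallskip
\emph{Step 2: choice of a coordinate in the block.} By (K1),
$$
\sum_{\gamma<\lambda}|T(f_nr_{\gamma,n})(z)|\leq n\|T\|
\qquad(z\in K,\ n\in\N).
$$
So for each $z$ only countably many of these terms are nonzero. Since
$|D_\alpha|<\lambda$ and $\lambda$ is regular, for each
$0<\alpha<\lambda$ there is $b(\alpha)<\lambda$ such that
\begin{equation}\label{eq:vanish}
T(f_nr_{\gamma,n})(z)=0\qquad
(z\in D_\alpha,\ n\in\N,\ \gamma\geq b(\alpha)).
\end{equation}
The following conditions hold for all $\xi$ in a closed unbounded subset
of $\lambda$:
\begin{enumerate}
\item[(i)] $I_\xi$ is saturated and $C\subset I_{\alpha_0}$ for some
$\alpha_0<\xi$;
\item[(ii)] $T(f_nr_{\gamma,n})$ depends only on $I_\xi$, for all
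$\gamma<\xi$ and $n\in\N$;
\item[(iii)] $b(\alpha)<\xi$ whenever $0<\alpha<\xi$.
\end{enumerate}
Fix such a $\xi$ in the stationary set $S_{\tau_0}$. Let $t^l\in C(K)$ be
the $l$-th component of $t_\xi$, and define functions on $K$ by
$$
r_n=r_{\xi_n,n},\qquad w_n=u_n(1-r_n),\qquad
\phi_{l,n}=w_n+\tfrac12\bigl|t^l-v_n(l)f_n\bigr|.
$$
By (K2) we have $0\leq\phi_{l,n}\leq1$. Moreover
$\phi_{l,n}\leq\frac32u_n+\frac12|t^l|$, so $\phi_{l,n_l}\to0$ pointwise
as $l\to\infty$ for any choice of $n_l\geq l$. By the definition of
$\rho$, we can therefore fix $l$ such that
\begin{equation}\label{eq:max}
\int\phi_{l,n}\,d|\mu_x|\leq11\eta\qquad(x\in K,\ n\geq l).
\end{equation}

\smallskip
\emph{Step 3: the contradiction.} Apply Lemma~\ref{lem:sequence} to a
continuous extension of $Tt^l$. We get $\alpha<\xi$ and points
$y_n\in K$, $z_n\in D_\alpha$ with $y_n=x_n$ on $C$, $y_n=z_n$ on
$I_\xi$, and
\begin{equation}\label{eq:osc}
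\osc_n Tt^l(y_n)<\eta.
\end{equation}
By the choice of $C$, \eqref{eq:bad} holds with $y_n$ in place of $x_n$.

Let $n\geq l$ be so large that $\xi_n\geq\max\{\alpha,b(\alpha)\}$; by
(iii), all but finitely many $n$ qualify. The coordinate $r_n$ lies in
$I_\xi\setminus I_\alpha$, so $r_n(y_n)=r_n(z_n)=0$. Hence $w_n(y_n)=1$,
and (K2) gives $t^l(y_n)=v_n(l)f_n(y_n)=0$. By (ii) and
\eqref{eq:vanish},
$$
T(f_nr_n)(y_n)=T(f_nr_n)(z_n)=0.
$$
Put $\mu=\mu_{y_n}$. Since $f_n(y_n)=0$ and $|f_n|\leq u_n$, we obtain
$$
\int w_n\,d|\mu|\geq\mu\bigl(f_n(1-r_n)\bigr)=Tf_n(y_n)>9\eta.
$$
Together with \eqref{eq:max}, this yields
$\int|t^l-v_n(l)f_n|\,d|\mu|<4\eta$. Both $t^l$ and $f_n$ vanish at
$y_n$, so
$$
\bigl|Tt^l(y_n)-v_n(l)\,Tf_n(y_n)\bigr|<4\eta.
$$
Thus $Tt^l(y_n)>5\eta$ if $v_n=e_l$, and $Tt^l(y_n)<4\eta$ if
$v_n\neq e_l$. Both cases occur infinitely often, which contradicts
\eqref{eq:osc}.
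\end{proof}

It only remains to replace $g_0$ by a continuous function.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In view of Lemma~\ref{lem:open} and Proposition~\ref{prop:bundles}, we
have to show that $T$ is a weak multiplication. Let $W$ be a weakly
compact absolutely convex set containing all the $\mu_x$. It exists by
Proposition~\ref{prop:compact} and Krein's theorem, and it is
weak$^*$ closed.

Let $Z$ be the set of points of discontinuity of the bounded function
$g_0$. If $x\in Z$, there is a net $y_i\to x$ with
$g_0(y_i)\to g_0(x)-c_x$ for some $c_x\neq0$. Then
$\mu_{y_i}\to\mu_x+c_x\delta_x$ in the weak$^*$ topology, so
$c_x\delta_x\in W-W$. The weakly compact set $W-W$ contains no sequence
equivalent to the basis of $\ell_1$. Hence $|c_x|\geq\eps$ for only
finitely many $x$, for each $\eps>0$, and $Z$ is countable.

Let $s:K\to[0,1]$ be the coordinate given by the factor $[0,1]$ of $Q$,
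and put $K'=s^{-1}([0,1]\setminus s(Z))$. By Lemma~\ref{lem:open} the map
$s$ is open, so $K'$ is dense in $K$. Also $K'$ is Lindel\"of, being the
preimage of a separable metric space under a perfect map. For each $k$
we can thus cover $K'$ by countably many basic open sets on each of
which $g_0$ varies by less than $1/k$. It follows that $g_0|_{K'}$
depends on countably many coordinates, and so it factors through
$\pi_\beta$ for some $\beta<\lambda$.

For every interval $U\subset\R$, the set $\{x\in K':g_0(x)\in U\}$ is now
a union of fibres of $\pi_\beta$. So is its closure, because $\pi_\beta$
is open. Therefore the set of cluster values of $g_0|_{K'}$ at a point
$x\in K$ depends only on $\pi_\beta(x)$. The fibre through $x$ is
uncountable, so it contains a point outside $Z$, where there is exactly
one cluster value. Hence $g_0|_{K'}$ has a limit at every point of $K$
and extends to some $g\in C(K)$.

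Put $S=T-g\Id$. For $x\in K'$ we have $S^*\delta_x=\mu_x\in W$. The unit
ball of $M(K)$ is the weak$^*$ closed absolutely convex hull of
$\{\delta_x:x\in K'\}$, so $S^*$ maps it into $W$. By Gantmacher's
theorem, $S$ is weakly compact.
\end{proof}

\end{document}
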